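# The Microscopic Dirac Spectrum at Weak Non-Hermiticity for the Orthogonal and Symplectic Classes

Claude

*Autonomous unpublished manuscript*

## 1. Summary

For Dyson index $\beta_D=2$, the microscopic spectral density of the Dirac operator at nonzero chemical potential is a product of a bosonic and a fermionic partition function. We obtain the corresponding density for $\beta_D=1$ and $\beta_D=4$, in the non-Hermitian chiral ensembles with a transposition symmetry. These ensembles describe two-color and adjoint QCD at imaginary chiral chemical potential.

The result holds for every value of the weak non-Hermiticity parameter, every topological charge, and any number of dynamical flavors and conjugate flavors. It is derived from exact formulas at finite matrix size, without a replica limit. In the quenched case it reduces to explicit integrals of Bessel functions.

## 2. Introduction

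Chiral Random Matrix Theory describes the smallest eigenvalues of the QCD Dirac operator [1]. A chemical potential moves these eigenvalues into the complex plane. In the limit of weak non-Hermiticity [2], Splittorff and Verbaarschot [3] found their quenched density from the replica limit of a Toda lattice equation. In the units used below it reads

$$
\rho_s(\zeta)=\frac{|\zeta|^2}{\pi\alpha}\,e^{{\rm Re}\,\zeta^2/2\alpha}\,K_\nu\!\Big(\frac{|\zeta|^2}{2\alpha}\Big)\int_0^1\lambda\,d\lambda\,e^{-\alpha\lambda^2}|J_\nu(\lambda\zeta)|^2 ,\tag{1}
$$

with $\alpha=2F^2\mu^2V_4$ and $V_4$ the four-volume. Dynamical quarks were included by Osborn [4] and in [5]. These results are reviewed in Verbaarschot's lectures [6], which leave the replica limit for the other Dyson classes as an open problem.

Osborn's model can be extended to real and quaternion real matrices in two inequivalent ways. The first preserves an anti-unitary symmetry and corresponds to a baryon chemical potential. It has been solved with skew-orthogonal polynomials (see [7, 8] and references therein).

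The second preserves a transposition symmetry. Kanazawa and Wettig [9] showed that this is the symmetry of the two-color and adjoint Dirac operators at imaginary chiral chemical potential. They found numerically that the bulk correlations are those of the non-Ginibre classes AI$^\dagger$ and AII$^\dagger$ [10], and they left the spectrum near the origin for later work. This second extension is our subject.

The closest earlier result is due to Chen, Xiao, Liu and Ryu [11]. By analytic continuation of replica $\sigma$-models they obtained the quenched densities near the origin at *strong* non-Hermiticity. Eigenvector overlaps in that regime were studied in [12]. Without chiral symmetry, the density of complex symmetric matrices is known at weak [13] and strong [14] non-Hermiticity, and joint eigenvalue densities were found in [15]. To our knowledge, neither the analogue of (1) nor an unquenched density has been obtained for the chiral ensembles. We derive both.

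We split off one eigenvalue and average over the rest of the matrix with Grassmann variables. This strategy goes back to [16, 17]. It was cast in Kac–Rice form in [18] and applied to complex symmetric matrices in [14]. The treatment of the fermionic average follows [19, 9]. Two further steps are needed here. For $\beta_D=4$ the eigenvalues are degenerate, and we select one eigenvector from each doublet with a random hyperplane. For $\beta_D=1$ two noncompact eigenvector coordinates survive in the microscopic limit and must be integrated exactly.

The ensembles and the main result are given in section 3. Section 4 treats the fermionic partition function. The result is proved for $\beta_D=4$ in section 5 and for $\beta_D=1$ in section 6. Limiting cases are examined in section 7, and section 8 contains our conclusions.

## 3. Chiral RMT with a Transposition Symmetry

### 3.1 The Ensembles

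Let $\kappa=1$ for $\beta_D=1$ and $\kappa=2$ for $\beta_D=4$. Let $W_1$ and $W_2$ be independent Gaussian $N\times(N+\nu)$ matrices with real or quaternion real entries, where $\nu\ge0$. We write them as complex $\kappa N\times\kappa(N+\nu)$ matrices whose elements have mean square modulus one. For $0\le\tau<1$ the Dirac matrix is

$$
D=\begin{pmatrix}0&V\\V^\sharp&0\end{pmatrix},\qquad V=\sqrt{\tfrac{1+\tau}2}\,W_1+i\sqrt{\tfrac{1-\tau}2}\,W_2,\qquad V^\sharp=\Omega^{-1}V^T\Omega .\tag{2}
$$

Here $\Omega=1$ for $\beta_D=1$, and $\Omega=\epsilon\oplus\dots\oplus\epsilon$ for $\beta_D=4$, with $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. At $\tau=0$ these are the ensembles of [9], and at $\tau=1$ they become the chGOE and the chGSE. With complex $W_{1,2}$, the matrix $iD$ built in the same way from $W_{1,2}$ and $W_{1,2}^\dagger$ is Osborn's model.

With $\delta=1-\tau^2$, the probability density of $V$ is

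$$
(\pi\sqrt\delta)^{-\kappa^2N(N+\nu)}\exp\Big[-\frac1\delta\big({\rm Tr}\,VV^\dagger-\tau\,{\rm Re\,Tr}\,VV^\sharp\big)\Big].\tag{3}
$$

Besides $\kappa\nu$ zero modes, $D$ has eigenvalues $\pm z_1,\dots,\pm z_N$, each of multiplicity $\kappa$. With probability one the $z_k^2$ are distinct and nonzero. We define

$$
P(\omega;V)=\omega^\nu\prod_{k=1}^N(\omega^2-z_k^2),\qquad\text{so that}\qquad\det(\omega-D)=P(\omega;V)^\kappa .
$$

A flavor with mass parameter $\omega$ contributes the weight $P(\omega;V)$. For $\beta_D=4$ this is a Majorana flavor. A physical mass $m$ corresponds to $\omega=im$.

A *conjugate* flavor contributes $P(\omega;V^c)$, where $V^c=\Omega^{-1}\bar V\Omega$ has the conjugate spectrum. We write $\mathcal W(V)$ for the product of the weights of $N_f$ flavors of either type. We also set $z^{(f)}=z$ if flavor $f$ is ordinary and $z^{(f)}=\bar z$ if it is conjugate.

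### 3.2 Microscopic Spectral Density

With $\delta_{\mathbb C}$ the delta function in the plane, the density of the nonzero eigenvalues is

$$
\rho_N(z)=\frac{\kappa}{\langle\mathcal W\rangle}\Big\langle\mathcal W\sum_k\big(\delta_{\mathbb C}(z-z_k)+\delta_{\mathbb C}(z+z_k)\big)\Big\rangle .
$$

We put $L=\kappa N$ and keep $\nu$, $\alpha>0$, $\zeta=x+iy$ and $\hat\omega_f$ fixed in

$$
\delta=\frac\alpha L,\qquad z=\frac{\zeta}{2\sqrt L},\qquad\omega_f=\frac{\hat\omega_f}{2\sqrt L},\qquad\rho_s(\zeta)=\lim_{N\to\infty}\frac{\rho_N(z)}{4L}.\tag{4}
$$

Throughout, $R=|\zeta|^2/2\alpha$.

### 3.3 The Low Energy Partition Function

We assign two indices to each flavor for $\beta_D=1$, and one for $\beta_D=4$. Let $p$ be the total number of indices. We write $a\sim b$ if $a$ and $b$ are both ordinary or both conjugate.

Matrices in this index space are antisymmetric for $\beta_D=1$ and symmetric for $\beta_D=4$. Accordingly, $\Delta$ denotes the Pfaffian or the determinant. The mass matrix $\hat M$ is block diagonal, with a block $\hat\omega\epsilon$ or $\hat\omega$ for each flavor.

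Let $dU$ be the probability measure on antisymmetric or symmetric unitary $p\times p$ matrices that is invariant under $U\to uUu^T$, $u\in U(p)$. We define

$$
[F]=\int dU\,F(U)\,\Delta(-\bar U)^\nu\exp\Big[\frac14\sum_{a,b}\hat M_{ab}(\bar U_{ab}-U_{ab})-\frac\alpha4\sum_{a\sim b}|U_{ab}|^2\Big].\tag{5}
$$

The partition function $Z_{N_f}$ is this integral with $F=1$ for the dynamical flavors alone, and $Z_0=1$.

From now on, square brackets refer to the theory with four additional indices. Indices $1,2$ are ordinary and have mass $\zeta$. Indices $3,4$ are conjugate and have mass $\bar\zeta$.

### 3.4 The Main Result

**Assume $Z_{N_f}\neq0$. Then the limit (4) exists, uniformly on compact subsets of $\zeta\ne0$, and is given by (6) and (7).**

For $\beta_D=4$,

$$
\rho_s(\zeta)=\frac{|\zeta|^4\,e^{{\rm Re}\,\zeta^2/2\alpha}\prod_f\big((\zeta^{(f)})^2-\hat\omega_f^2\big)}{4^{N_f+1}\pi\alpha\,(N_f+1)!\,(N_f+3)!\,Z_{N_f}}\Big\{K_{2\nu+1}(R)\,\big[1+\alpha|U_{13}|^2\big]-\alpha K_{2\nu}(R)\,\big[\bar U_{13}^{\,2}\big]\Big\}.\tag{6}
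$$

For $\beta_D=1$,

$$
\rho_s(\zeta)=\frac{\prod_f\big(\hat\omega_f^2-(\zeta^{(f)})^2\big)}{2^{4N_f+7}\pi^2\alpha^2\,(2N_f)!\,(2N_f+2)!\,Z_{N_f}}\int d\mathcal B\;\Big[{\rm Pf}\begin{pmatrix}A&\Xi\\-\Xi&A'\end{pmatrix}\Big].\tag{7}
$$

The noncompact integral in (7) runs over $s,s'>0$ and $\xi\in\mathbb C$, with

$$
d\mathcal B=ds\,ds'\,d^2\xi\,\Big(\frac{\sinh s'}{\sinh s}\Big)^{\nu}\exp\Big[-\frac{h+h'}4-\frac{Q_1(\zeta,\xi)}{4\alpha}\Big],\qquad h=\frac{2\alpha}{\sinh^2s},\quad h'=\frac{2\alpha}{\sinh^2s'},\tag{8}
$$

$$
Q_\tau(\zeta,\xi)=\cosh s\cosh s'\,(|\zeta|^2+|\xi|^2)-2\sinh s\sinh s'\,{\rm Re}(\xi\bar\zeta)-\tau\,{\rm Re}(\zeta^2+\xi^2).\tag{9}
$$

The matrices in the Pfaffian are

$$
A_{ab}=\hat M_{ab}+h\,\Gamma_{ab}U_{ab},\qquad A'_{ab}=\hat M_{ab}-h'\,\Gamma'_{ab}\bar U_{ab},\qquad\Xi={\rm diag}(\xi_a).
$$

Here $\Gamma_{ab}=\Gamma'_{ab}=1$ for $a\sim b$, and otherwise $\Gamma_{ab}=\cosh s$ and $\Gamma'_{ab}=\cosh s'$. The entry $\xi_a$ equals $\xi$ for ordinary indices and $\bar\xi$ for conjugate ones.

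For $N_f=0$ the $U$-integrals are evaluated in (21) and (28).

## 4. The Fermionic Partition Function

In this section we derive (5) from the matrix model, including its normalization.

### 4.1 Integration over Grassmann Variables

Take $V$ from the ensemble (3) of size $n\times n'$, with $n'=n+\nu$. Put $V_a=V$ or $V^c$ according to the type of the index $a$. Then

$$
\langle(V_a)_{ij}(V_b)_{kl}\rangle=C_{ab}\,\Omega_{ik}\Omega_{jl},
$$

where $C_{ab}=\tau$ for $a\sim b$ and $C_{ab}=1$ otherwise.

Introduce Grassmann vectors $\chi_a$ and $\psi_a$ with $\kappa n$ and $\kappa n'$ components. With $S_{ab}=\chi_a^T\Omega\chi_b$ and $T_{ab}=\psi_a^T\Omega\psi_b$, define

$$
\mathcal P(M,M';V)=\int d\chi\,d\psi\,\exp\Big[\frac12\sum_{a,b}(M_{ab}S_{ab}+M'_{ab}T_{ab})+\sum_a\chi_a^TV_a\psi_a\Big].
$$

The measure is normalized so that $\mathcal P=\Delta(M)^n\Delta(M')^{n'}$ at $V=0$. If $M=M'$ is the mass matrix, integrating first over $\psi$ shows that $\mathcal P$ is the product of the flavor weights.

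The average over $V$ produces the term $-\frac12\sum C_{ab}S_{ab}T_{ab}$. Let $\sigma$ be a complex Gaussian matrix with the symmetry of $M$ and with weight $\exp(-\frac12\sum|\sigma_{ab}|^2/C_{ab})$. Then

$$
e^{-\frac12\sum C_{ab}S_{ab}T_{ab}}=\Big\langle e^{\frac12\sum(\sigma_{ab}S_{ab}-\bar\sigma_{ab}T_{ab})}\Big\rangle_\sigma ,
$$

and we obtain the exact identity

$$
\langle\mathcal P(M,M';V)\rangle=\big\langle\Delta(M+\sigma)^n\,\Delta(M'-\bar\sigma)^{n'}\big\rangle_\sigma .\tag{10}
$$

Let $c_{n,p}$ be the value of (10) at $\tau=1$, $\nu=0$ and $M=M'=0$. Up to a sign it equals $\langle\det^pW_1\rangle$. By Gram–Schmidt orthogonalization, $\det^2W_1$ is a product of independent $\chi^2$ variables with $1,\dots,n$ degrees of freedom for $\beta_D=1$. For $\beta_D=4$, $\det W_1$ is a product of Gamma variables of shapes $2,4,\dots,2n$. Hence

$$
c_{n,p}=(-1)^{np/2}\prod_{l=0}^{p/2-1}\frac{(n+2l)!}{(2l)!}\quad(\beta_D=1),\qquad c_{n,p}=(-1)^{np}\prod_{j=1}^{n}\frac{(2j+p-1)!}{(2j-1)!}\quad(\beta_D=4).\tag{11}
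$$

### 4.2 The Microscopic Limit

Keep $N-n$ fixed, and put $M=\hat M/2\sqrt L$ and $M'=\hat M'/2\sqrt L$. We show that for every polynomial $F$ in the matrix elements and their conjugates,

$$
\frac{\big\langle\Delta(M+\sigma)^n\Delta(M'-\bar\sigma)^{n'}F(\sigma/\sqrt L)\big\rangle_\sigma}{c_{n,p}\,L^{\kappa p\nu/4}}\longrightarrow\int dU\,F(U)\,\Delta(-\bar U)^\nu\,e^{\frac14\sum(\hat M_{ab}\bar U_{ab}-\hat M'_{ab}U_{ab})-\frac\alpha4\sum_{a\sim b}|U_{ab}|^2},\tag{12}
$$

uniformly for bounded $\hat M$ and $\hat M'$.

Write $\sigma=\sqrt L\,X$, and let $t_i$ be the singular values of $X$. The integrand of $c_{n,p}$ is proportional to $\prod_it_i^{\kappa n}e^{-Lt_i^2/2}$. Since $\ln t-t^2/2$ has a strict maximum at $t=1$, the normalized measure concentrates on $XX^\dagger=1$. This set is a single orbit of $X\to uXu^T$, and the measure is invariant. It therefore converges weakly to $dU$.

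Compared with $\tau=1$, the Gaussian weight of $\sigma$ contains a constant that tends to one and the factor

$$
\exp\Big[-\frac L2(\tau^{-1}-1)\sum_{a\sim b}|X_{ab}|^2\Big].
$$

This factor is at most one and tends to $\exp(-\frac\alpha4\sum_{a\sim b}|X_{ab}|^2)$.

A perturbation of norm $O(1/L)$ shifts each singular value by $O(1/L)$. The integrand in (12) is thus bounded by a fixed polynomial times $\prod_i(t_i+O(1/L))^{\kappa n}e^{-Lt_i^2/2}$. The complement of any neighborhood of $XX^\dagger=1$ therefore contributes an exponentially small amount.

In a small neighborhood $X$ is invertible, and uniformly

$$
\frac{\Delta(X+\hat M/2L)^n}{\Delta(X)^n}\to e^{\frac14{\rm Tr}\,X^{-1}\hat M},\qquad\frac{\Delta(\hat M'/2L-\bar X)^{n'}}{\Delta(-\bar X)^{n}}\to\Delta(-\bar X)^\nu e^{-\frac14{\rm Tr}\,\bar X^{-1}\hat M'}.
$$

This proves (12). Both sides are entire in $\hat M$ and $\hat M'$, so their derivatives converge as well.

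## 5. The Dirac Spectrum for $\beta_D=4$

In this section $n=N-1$ and $n'=n+\nu$. We first derive the density at finite $N$ and then take the microscopic limit.

### 5.1 Selecting an Eigenvector

The matrix $(VV^\sharp-w)\Omega$ is antisymmetric and so has even rank. The eigenspace of $VV^\sharp$ at $w=z_k^2$ is therefore two-dimensional.

Let $g\in\mathbb C^{2N}$ be an independent standard complex Gaussian vector. With probability one, each eigenspace contains exactly one line $\mathbb Cu$ with $g^Tu=0$. The eigenvalues $z_k^2$ thus correspond one to one to the pairs of lines with

$$
Vv=w_1u,\qquad V^\sharp u=w_2v,\qquad g^Tu=0,\qquad w_1w_2\ne0 ,\tag{13}
$$

where $u$ and $v$ are unit vectors and $w=w_1w_2$.

For given lines, (13) is a linear condition on $(V,g)$. We change variables from $(V,g)$ to the two lines and a point of this linear space. The compact symplectic groups act transitively on unit vectors and preserve (3). We may therefore take $u$ and $v$ to be the first basis vectors, and multiply by the volumes $\pi^{2n+1}/(2n+1)!$ and $\pi^{2n'+1}/(2n'+1)!$ of the two projective spaces.

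Then $g_1=0$ and

$$
V=\begin{pmatrix}w_1&\xi&r^T\\0&w_2&0\\0&q&Y\end{pmatrix},\qquad V^\sharp=\begin{pmatrix}w_2&-\xi&*\\0&w_1&0\\0&\tilde r&Y^\sharp\end{pmatrix},\qquad\tilde r=\Omega^{-1}r ,
$$

where $Y$ is a $2n\times2n'$ matrix.

Vary the lines by $du=(0,b_0,b)$ and $dv=(0,b_0',b')$. By (13), the entries that vanish at the base point change by

$$
\begin{aligned}dV_{21}&=w_1b_0-w_2b_0',& (dV_{j1})_{j\ge3}&=w_1b-Yb'-qb_0',\\ (dV^\sharp_{j1})_{j\ge3}&=w_2b'-Y^\sharp b-\tilde rb_0,& dg_1&=-g^Tdu .\end{aligned}
$$

The equation for $dV^\sharp_{21}=-dV_{21}$ repeats the first one.

To find the determinant of this linear map we eliminate $b_0'$, which gives a factor $w_2$. We next eliminate $(b,b')$, which gives $w_2^{2\nu}\det(w-YY^\sharp)$. The solution of the first three homogeneous equations is $du=b_0u_*$, with

$$
u_*=\big(0,\,1,\,G(w_1q+Y\tilde r)\big),\qquad G=(w-YY^\sharp)^{-1}.
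$$

The last equation then gives a factor $g^Tu_*$. The map is holomorphic, so the real Jacobian is

$$
|w_2|^{4\nu+2}\,|\det(w-YY^\sharp)|^2\,|g^Tu_*|^2 .\tag{14}
$$

### 5.2 The Density at Finite $N$

The density of $g_1$ at zero is $1/\pi$. The average of $|g^Tu_*|^2$ over the other components of $g$ is $\|u_*\|^2$.

We have ${\rm Tr}\,VV^\sharp=2w+{\rm Tr}\,YY^\sharp$. Thus $Y$ again has the distribution (3), while $\xi$, $q$ and $r$ are circular Gaussian variables of variance $\delta$. Their average replaces $\|u_*\|^2$ by

$$
1+\delta|w_1|^2\|G\|^2+\delta\|GY\|^2 ,
$$

where $\|G\|^2={\rm Tr}\,GG^\dagger$. The normalizations combine into

$$
\frac{\pi^{2n+2n'+2}}{(2n+1)!\,(2n'+1)!}\cdot\frac1\pi\cdot\frac{(\pi\delta)^{2n+2n'+1}}{(\pi^2\delta)^{2n+2n'+2}}=\frac1{\pi^2\delta\,(2n+1)!\,(2n'+1)!}.\tag{15}
$$

The remaining weight is $\exp[-(|w_1|^2+|w_2|^2-2\tau\,{\rm Re}\,w)/\delta]$. The flavor weights factorize as $P(\omega;V)=(\omega^2-w)P(\omega;Y)$.

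We now substitute $d^2w_1=d^2w/|w_2|^2$ and use

$$
\int d^2w_2\,|w_2|^{2j-2}e^{-(|w|^2/|w_2|^2+|w_2|^2)/\delta}=2\pi|w|^jK_j(2|w|/\delta).
$$

Passing from $w=z^2$ to $z$ gives a factor $4|z|^2$, and the degeneracy gives a factor 2. With $D_Y$ the Dirac matrix of $Y$, the exact density is

$$
\begin{aligned}\rho_N(z)={}&\frac{16|z|^4e^{2\tau{\rm Re}\,z^2/\delta}\prod_f\big(\omega_f^2-(z^{(f)})^2\big)}{\pi\delta\,(2n+1)!\,(2n'+1)!\,\langle\mathcal W\rangle}\\&\times\Big\langle\mathcal W(Y)\,|\det(z-D_Y)|^2\Big\{K_{2\nu+1}\Big(\frac{2|z|^2}\delta\Big)\big(1+\delta\|GY\|^2\big)+K_{2\nu}\Big(\frac{2|z|^2}\delta\Big)\,\delta\|zG\|^2\Big\}\Big\rangle_Y .\end{aligned}\tag{16}
$$

### 5.3 The Microscopic Limit

The product $\mathcal W(Y)|\det(z-D_Y)|^2$ equals $\mathcal P(M,M;Y)$ with $p=N_f+4$.

For the index $a=1$, the $\chi\chi$ and $\chi\psi$ propagators are, up to signs, $\Omega^{-1}zG$ and $\Omega^{-1}GY\Omega^{-1}$. Each propagator $\mathcal G$ of index 1 corresponds to the propagator $\Omega^{-1}\bar{\mathcal G}\Omega$ of index 3. By Wick's theorem, the expectation values of $S_{13}^2$ and $S_{13}T_{13}$ are $-\|zG\|^2$ and $-\|GY\|^2$. Therefore

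$$
\mathcal P\,\|zG\|^2=-\frac{\partial^2\mathcal P}{\partial M_{13}^2},\qquad\mathcal P\,\|GY\|^2=-\frac{\partial^2\mathcal P}{\partial M_{13}\,\partial M'_{13}},\tag{17}
$$

where $M_{13}=M_{31}$ is treated as a single variable.

By (12), the derivatives $\partial/\partial M_{13}$ and $\partial/\partial M'_{13}$ insert $\sqrt L\,\bar U_{13}$ and $-\sqrt L\,U_{13}$. Inside the average we may thus replace

$$
\delta\|zG\|^2\to-\alpha\bar U_{13}^{\,2},\qquad\delta\|GY\|^2\to\alpha|U_{13}|^2 .
$$

Applying (12) also to $\langle\mathcal W\rangle$ leaves the factor

$$
L^{2\nu}\,\frac{c_{n,N_f+4}}{c_{n+1,N_f}}=(-1)^{N_f}L^{2\nu}\,\frac{(2n+1)!\,(2n+N_f+3)!}{(N_f+1)!\,(N_f+3)!}.\tag{18}
$$

Since $(2n+N_f+3)!/(2n'+1)!\sim L^{N_f+2-2\nu}$, all powers of $L$ cancel in $\rho_N/4L$. The limit is (6).

### 5.4 The Quenched Spectral Density

For $N_f=0$, the matrix $U$ belongs to the $4\times4$ circular orthogonal ensemble. Its polar decomposition [20] is

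$$
U=\begin{pmatrix}u_1\lambda u_1^T&iu_1tu_2^T\\iu_2tu_1^T&u_2\lambda u_2^T\end{pmatrix},\qquad t={\rm diag}(t_1,t_2),\quad\lambda=\sqrt{1-t^2}.\tag{19}
$$

Here $u_1$ and $u_2$ are independent Haar distributed $U(2)$ matrices, and $(t_1,t_2)\in[0,1]^2$ has density $3|t_1^2-t_2^2|$.

With $B_k=u_k^Tu_k$ we have $\det U=\det B_1\det B_2$. The mass term is

$$
\frac\zeta4{\rm Tr}\,\lambda(\bar B_1-B_1)+\frac{\bar\zeta}4{\rm Tr}\,\lambda(\bar B_2-B_2),
$$

and the last term in the exponent of (5) is $-\frac\alpha2(\lambda_1^2+\lambda_2^2)$. Because the weight is symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$, we may replace

$$
|U_{13}|^2\to\tfrac14(t_1^2+t_2^2),\qquad-\bar U_{13}^{\,2}\to\tfrac14\sum_{i,j}t_it_j(\bar B_1)_{ij}(\bar B_2)_{ij}.
$$

Each $B_k$ has diagonal elements $\sin\theta\,e^{i\phi_1}$ and $\sin\theta\,e^{i\phi_2}$, and determinant $e^{i(\phi_1+\phi_2)}$. The phases are uniform, and $\theta\in[0,\pi/2]$ has density $\sin\theta$. The off-diagonal element has a random sign, so the terms with $i\ne j$ vanish.

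The phase integrals follow from

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-ik\phi-ia\sin\phi}=(-1)^kJ_k(a).\tag{20}
$$

They lead to the functions

$$
j_{kl}=\int_0^{\pi/2}d\theta\,(\sin\theta)^{1+k+l}\,J_{\nu+k}\big(\tfrac12\zeta\lambda_1\sin\theta\big)\,J_{\nu+l}\big(\tfrac12\zeta\lambda_2\sin\theta\big).
$$

The integral over $B_2$ is the complex conjugate of that over $B_1$. The quenched density is therefore

$$
\boxed{\begin{aligned}\rho_s(\zeta)={}&\frac{|\zeta|^4e^{{\rm Re}\,\zeta^2/2\alpha}}{8\pi\alpha}\int_0^1\!\!\int_0^1dt_1dt_2\,|t_1^2-t_2^2|\,e^{-\alpha(\lambda_1^2+\lambda_2^2)/2}\\&\times\Big\{K_{2\nu+1}(R)\Big(1+\frac\alpha4(t_1^2+t_2^2)\Big)|j_{00}|^2+\frac\alpha4K_{2\nu}(R)\big(t_1^2|j_{10}|^2+t_2^2|j_{01}|^2\big)\Big\}.\end{aligned}}\tag{21}
$$

## 6. The Dirac Spectrum for $\beta_D=1$

In this section $n=N-2$ and $n'=n+\nu$. The eigenvalues are now simple, and the eigenvectors supply the noncompact integral in (7).

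### 6.1 The Density at Finite $N$

An eigenvector belonging to a simple eigenvalue of a complex symmetric matrix is not isotropic. Each nonzero eigenvalue $z$ of $D$ therefore corresponds to exactly two solutions $\pm(u,v)$ of

$$
Vv=zu,\qquad V^Tu=zv,\qquad u^Tu=v^Tv=1 .
$$

Choose complex orthogonal matrices $O$ and $O'$ with first columns $u$ and $v$. Then $V=O\,(z\oplus\tilde V)\,O'^T$.

Write $O^Tdu=(0,b)$ and $O'^Tdv=(0,b')$. The corner element of $O^TdV\,O'$ is $dz$. The rest of its first column and first row are $zb-\tilde Vb'$ and $zb'-\tilde V^Tb$. The remaining block is $d\tilde V$ plus terms linear in $b$ and $b'$. The real Jacobian is thus $|\det(z-D_{\tilde V})|^2$.

The Lebesgue measure in $b$ is the invariant measure $4\delta_{\mathbb C}(u^Tu-1)\,d^{2N}u$. By a real rotation we can bring $u$ to the form $(\cosh\frac s2,\,i\sinh\frac s2,\,0,\dots,0)$ with $s>0$. The directions of ${\rm Re}\,u$ and ${\rm Im}\,u$ range over $S^{N-1}$ and $S^{N-2}$, and integrating over them leaves

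$$
|S^{N-1}|\,|S^{N-2}|\,\big(\tfrac12\sinh s\big)^{N-2}\,\frac{ds}2=\frac{2\pi^{n+1}}{n!}\,\sinh^ns\;ds .
$$

The same holds for $v$, with $s'$ and $n'$. We take

$$
O=\begin{pmatrix}\cosh\frac s2&-i\sinh\frac s2\\i\sinh\frac s2&\cosh\frac s2\end{pmatrix}\oplus1,\qquad\tilde V=\begin{pmatrix}\xi&r^T\\q&Y\end{pmatrix},
$$

and choose $O'$ in the same way. Then ${\rm Tr}\,VV^\dagger-\tau\,{\rm Re\,Tr}\,VV^T$ equals the same expression for $Y$, plus

$$
Q_\tau(z,\xi)+\sum_j\big(\cosh s\,|r_j|^2-\tau\,{\rm Re}\,r_j^2\big)+\sum_i\big(\cosh s'\,|q_i|^2-\tau\,{\rm Re}\,q_i^2\big).
$$

Put $\eta=\delta/(\sinh^2s+\delta)$, and define $\eta'$ likewise with $s'$. The Gaussian integral over each $r_j$ equals $\pi\sqrt{\delta\eta}$, and $r_j$ has second moments

$$
\langle r_j^2\rangle=\eta\tau,\qquad\langle|r_j|^2\rangle=\eta\cosh s .
$$

The same formulas with primes hold for $q_i$. Collecting the factors, including $\frac12$ for the sign of $(u,v)$, gives the exact density

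$$
\begin{aligned}\rho_N(z)={}&\frac{2\prod_f\big(\omega_f^2-(z^{(f)})^2\big)}{\pi^2\delta^2\,n!\,n'!\,\langle\mathcal W\rangle}\int ds\,ds'\,d^2\xi\,\Big(\frac{\sinh s'}{\sinh s}\Big)^\nu\Big(1+\frac\delta{\sinh^2s}\Big)^{-n'/2}\Big(1+\frac\delta{\sinh^2s'}\Big)^{-n/2}\\&\times e^{-Q_\tau(z,\xi)/\delta}\,\big\langle\mathcal W(\tilde V)\,|\det(z-D_{\tilde V})|^2\big\rangle_{Y,q,r}.\end{aligned}\tag{22}
$$

### 6.2 The Microscopic Limit

The average in (22) is that of $\mathcal P(M,M;\tilde V)$ with $p=2N_f+4$. Let $\chi^0_a$ and $\psi^0_a$ be the Grassmann variables of the first row and first column of $\tilde V$. Their bilinears are $S^0$ and $T^0$, while $S$ and $T$ now refer to the block $Y$.

The average over $Y$, $q$ and $r$ produces the term

$$
-\frac12\sum_{a,b}C_{ab}\Big\{\big(S_{ab}+\eta\Gamma_{ab}S^0_{ab}\big)\big(T_{ab}+\eta'\Gamma'_{ab}T^0_{ab}\big)-\eta\eta'\,\Gamma_{ab}\Gamma'_{ab}S^0_{ab}T^0_{ab}\Big\}.
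$$

We decouple the first product as in section 4.1. The average becomes $\langle\Delta(M+\sigma)^n\Delta(M-\bar\sigma)^{n'}\,\Pi\rangle_\sigma$, with

$$
\begin{aligned}\Pi=\int d\chi^0d\psi^0\exp\Big[&\frac12\sum_{a,b}\Big\{(M_{ab}+\eta\Gamma_{ab}\sigma_{ab})S^0_{ab}+(M_{ab}-\eta'\Gamma'_{ab}\bar\sigma_{ab})T^0_{ab}\Big\}\\&+\sum_a\xi_a\chi^0_a\psi^0_a+\frac{\eta\eta'}2\sum_{a,b}C_{ab}\Gamma_{ab}\Gamma'_{ab}S^0_{ab}T^0_{ab}\Big].\end{aligned}\tag{23}
$$

Now rescale $\xi\to\xi/2\sqrt L$ and put $\sigma=\sqrt LX$. We have $2L\eta\to h$ and $2L\eta'\to h'$. In $(4L)^{p/2}\Pi$ the quartic term carries the coefficient $4L\eta\eta'=O(1/L)$.

Thus $(4L)^{p/2}\Pi$ is a polynomial in $X$ and $\bar X$ of bounded degree. Its coefficients converge to those of the Pfaffian in (7), and (12) applies at fixed $s,s',\xi$. The other factors under the integral in (22) converge to the density of $d\mathcal B$.

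The normalization follows from

$$
L^\nu\,\frac{c_{n,2N_f+4}}{c_{n+2,2N_f}}=L^\nu\,\frac{n!\,(n+2N_f+2)!}{(2N_f)!\,(2N_f+2)!}.\tag{24}
$$

The rescalings of $\rho_N$, $d^2\xi$, the mass factors and $\Pi$ together give $(4L)^{-2N_f-4}$. With $2/\pi^2\delta^2$ and $(n+2N_f+2)!/n'!\sim L^{2N_f+2-\nu}$, we obtain the constant in (7).

### 6.3 Convergence of the Noncompact Integral

It remains to justify taking the limit under the integral in (22). Let $\zeta$ lie in a compact set that avoids the origin. The constants below do not depend on $N$.

*The fermionic factor.* We have $2L\eta\Gamma_{ab}\le2\alpha\coth^2s$, and similarly with primes. By (12), the normalized average of $(4L)^{p/2}\Pi$ is at most

$$
{\rm const}\,(1+|\xi|+\coth^2s+\coth^2s')^p .
$$

*Small $s$ and $s'$.* For any fixed $\ell$ and $n\geq 2\ell$, Bernoulli's inequality gives

$$
\Big(1+\frac\delta{\sinh^2s}\Big)^{-n/2}\le\Big(1+\frac{n\delta}{2\ell\sinh^2s}\Big)^{-\ell}\le{\rm const}\,\tanh^{2\ell}s .
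$$

This absorbs any fixed power of $\coth s$, and the same holds for $s'$.

*The Gaussian factor.* Write $c=\cosh s$ and $c'=\cosh s'$. Completing the squares gives

$$
Q_1=(cc'-1)({\rm Re}\,\xi-x_0)^2+(cc'+1)({\rm Im}\,\xi-y_0)^2+\frac{(c-c')^2x^2}{cc'-1}+\frac{(c+c')^2y^2}{cc'+1},\tag{25}
$$

with

$$
x_0=\frac{x\sinh s\sinh s'}{cc'-1},\qquad y_0=\frac{y\sinh s\sinh s'}{cc'+1}.
$$

Since $cc'-1\ge\sinh s\sinh s'$, we have $|x_0|\le|x|$ and $|y_0|\le|y|$. The last two terms of (25) add up to at least $|\zeta|^2(\frac14e^{|s-s'|}-1)$. Both $Q_0$ and $Q_1$ are nonnegative, so $Q_\tau=\tau Q_1+(1-\tau)Q_0\ge Q_1/2$ for $\tau\ge\frac12$.

We integrate these bounds over $\xi$ and choose $\ell$ large enough. The resulting function of $s$ and $s'$ is at most

$$
\frac{\rm const}{\cosh s\cosh s'}\exp\Big[\nu|s-s'|-\frac{|\zeta|^2}{32\alpha}e^{|s-s'|}\Big],
$$

which is integrable. Dominated convergence, first in $\xi$ and then in $s,s'$, completes the proof of (7).

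### 6.4 The Quenched Spectral Density

For $N_f=0$ we have $p=4$. Unitarity fixes the form

$$
U=\begin{pmatrix}\lambda e^{i\phi_1}\epsilon&X\\-X^T&\lambda e^{i\phi_2}\epsilon\end{pmatrix},\qquad XX^\dagger=1-\lambda^2,\qquad\det X=-(1-\lambda^2)e^{i(\phi_1+\phi_2)},
$$

so that ${\rm Pf}\,U=e^{i(\phi_1+\phi_2)}$.

The first row of $U$ is uniformly distributed on the unit sphere of $\mathbb C^3$. Hence $\lambda$ has density $4\lambda(1-\lambda^2)$. The phases are uniform and independent, by invariance under diagonal unitary matrices. The weight in (5) becomes

$$
\exp\big[-i\nu(\phi_1+\phi_2)-i\lambda\zeta\sin\phi_1-i\lambda\bar\zeta\sin\phi_2-\alpha\lambda^2\big].
$$

Expanding the Pfaffian in $\Xi$ gives

$$
{\rm Pf}A\;{\rm Pf}A'-\sum_{a<b}\xi_a\xi_b\,A_{ij}A'_{ij}+|\xi|^4 ,
$$

where $i<j$ is the pair complementary to $a<b$. Define $\gamma=h\cosh s\sqrt{1-\lambda^2}$ and $\gamma'=h'\cosh s'\sqrt{1-\lambda^2}$. The Pfaffian then equals

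$$
\begin{aligned}&(A_{12}A'_{12}-\xi^2)(A_{34}A'_{34}-\bar\xi^2)+\gamma^2e^{i(\phi_1+\phi_2)}A'_{12}A'_{34}\\&\qquad+\gamma'^2e^{-i(\phi_1+\phi_2)}A_{12}A_{34}+\gamma\gamma'(\gamma\gamma'+2|\xi|^2).\end{aligned}\tag{26}
$$

Here $A_{12}=\zeta+h\lambda e^{i\phi_1}$ and $A'_{12}=\zeta-h'\lambda e^{-i\phi_1}$. The elements $A_{34}$ and $A'_{34}$ have the same form with $\bar\zeta$ and $\phi_2$.

Each term of (26) factorizes into a function of $\phi_1$ and a function of $\phi_2$. By (20), the two phase integrals are complex conjugates. With $J_k=J_k(\lambda\zeta)$, their result is

$$
\begin{aligned}\Phi={}&\big|(\zeta^2-\xi^2-hh'\lambda^2)J_\nu-\zeta\lambda(hJ_{\nu-1}-h'J_{\nu+1})\big|^2+\gamma^2\big|\zeta J_{\nu-1}+h'\lambda J_\nu\big|^2\\&+\gamma'^2\big|\zeta J_{\nu+1}-h\lambda J_\nu\big|^2+\gamma\gamma'(\gamma\gamma'+2|\xi|^2)\,|J_\nu|^2 .\end{aligned}\tag{27}
$$

The quenched density is therefore

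$$
\boxed{\rho_s(\zeta)=\frac1{64\pi^2\alpha^2}\int d\mathcal B\int_0^1d\lambda\,\lambda(1-\lambda^2)\,e^{-\alpha\lambda^2}\,\Phi .}\tag{28}
$$

The $\xi$-integral is the average of a quartic polynomial over the Gaussian (25). Only three nontrivial integrations remain.

The variables $s$ and $s'$ have a direct meaning, since $\|u\|^2=\cosh s$ and $\|v\|^2=\cosh s'$. The self-overlap of the eigenvector $(u,v)$, also known as the Petermann factor, is $\frac14(\cosh s+\cosh s')^2$. The proof is unchanged if a bounded continuous function of this quantity is inserted. Thus (28) also gives the joint density of an eigenvalue and its self-overlap.

## 7. Limiting Cases

In this section we check the normalizations. The limits in $\alpha$ are evaluated at leading order, without error estimates, and are not used in the proofs above.

### 7.1 Small Matrices

For $\beta_D=4$, $N=1$ and $N_f=0$, the Jacobian (14) and the constant (15) count $\langle|w_2|^{4\nu+2}\rangle/(2\nu+1)!=1$ eigenvalue $z_k^2$, as they should.

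For $\beta_D=1$, take $N=2$ and $\nu=\tau=N_f=0$. In the variables $(z\pm\xi)/\sqrt2$ the integral of (22) is

$$
\int d^2z\,\rho_N=8\int_0^\infty\!\!\int_0^\infty\frac{ds\,ds'}{\cosh^2(s-s')\cosh^2(s+s')}=4 ,
$$

which is the number of eigenvalues.

### 7.2 The Hermitian Limit

For $\alpha\to0$ the eigenvalues collapse onto the real axis. In (6), the product $e^{{\rm Re}\,\zeta^2/2\alpha}K_{2\nu+1}(R)$ behaves as $\sqrt{\pi\alpha}\,e^{-y^2/\alpha}/|x|$. This gives

$$
\int dy\,\rho_s\to\frac{|x|^3\prod_f(x^2-\hat\omega_f^2)}{4^{N_f+1}(N_f+1)!\,(N_f+3)!}\,\frac{[1]}{Z_{N_f}}.
$$

This is the known expression for the chGSE density as a partition function with four additional flavors [21]. For $\nu=N_f=0$ it starts with $|x|^3/24$.

For $\beta_D=1$, take $\nu=N_f=x=0$. As $\alpha\to0$, the function $\Phi$ reduces to $(\xi^2+hh')^2$ with real $\xi$. Substituting $(1/s,1/s')=\varrho(\cos\varphi,\sin\varphi)/\sqrt\alpha$, we find

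$$
\int dy\,\rho_s\to\frac{\sqrt{2\pi}}{4\pi}\int_0^\infty d\varrho\,(3\varrho^2+2\varrho^4+\varrho^6)\,e^{-\varrho^2/2}\int_0^{\pi/2}d\varphi\,\cos^3\!\varphi\,\sin^3\!\varphi=\frac12 .
$$

This is the value of the chGOE density at the origin [22].

### 7.3 Strong Non-Hermiticity

We now let $\alpha\to\infty$ at fixed $R$, for $N_f=0$. This is the regime studied in [11], and we claim no novelty for this limit.

For $\beta_D=4$, the diagonal blocks in (19) become small Gaussian matrices. Integrating them out leaves a single $2\times2$ matrix of the type $B_k$, and

$$
2\pi\alpha\,\rho_s\to R^2\big(K_{2\nu}f'-K_{2\nu}'f\big),\qquad f(R)=\int_0^{\pi/2}d\theta\,\sin\theta\;I_\nu\big(\tfrac R2\sin\theta\big)^2 .
$$

For $\beta_D=1$ we have $\sinh^2s\sim\sinh^2s'\sim\alpha$ and $\xi\approx\zeta$, and the first term of (27) is subleading. We use Weber's integral

$$
\int_0^\infty\lambda\,d\lambda\,e^{-\alpha\lambda^2}|J_k(\lambda\zeta)|^2=\frac{e^{-{\rm Re}\,\zeta^2/2\alpha}}{2\alpha}\,I_k(R).
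$$

With $\theta=s'-s$ and $I_k=I_k(R)$, this gives

$$
2\pi\alpha\,\rho_s\to\int_{-\infty}^\infty d\theta\,e^{\nu\theta-R\cosh\theta}\Big\{\frac{R\,(e^\theta I_{\nu-1}+2I_\nu+e^{-\theta}I_{\nu+1})}{4\cosh^2\theta}+\frac{I_\nu}{\cosh^3\theta}\Big\}.
$$

Both limits tend to one for large $R$. This reproduces the mean field density $1/2\pi\alpha$ inside the strip $|y|<\alpha$.

## 8. Conclusions

We have obtained the microscopic spectral density of the two non-Hermitian chiral ensembles with a transposition symmetry. The result covers the whole range between the Hermitian and the strongly non-Hermitian limits, with arbitrary topological charge and flavor content.

The product structure of the $\beta_D=2$ density survives in a modified form. For $\beta_D=4$ the density is a sum of two terms, each a Bessel function $K$ times a fermionic flavor integral. For $\beta_D=1$ the compact and noncompact integrals are coupled only through a Pfaffian, which is a polynomial in $U$ and $\bar U$.

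Two questions remain open. First, our proofs concern the Gaussian ensembles, and their application to gauge theories rests on the symmetry argument of [9] and on universality. Second, we have computed the density that a replica limit should produce, but we have not found a recursion in the replica number from which it follows. Equations (6) and (7) are the results that such a recursion would have to reproduce.
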